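\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Semi-algebraicity of the base of a submetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the base of any submetry with compact fibers from a Euclidean space is a semi-algebraic set with semi-algebraic distance function. This applies to all submetries from round spheres, and to all tangent cones of bases of submetries from Riemannian manifolds. The fibers need not be manifolds, nor semi-algebraic.

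The role of invariant polynomials is taken by products of two integrals over the fibers, which we show to be polynomial along the geodesics of the base.

As a consequence, the polytopes of Kostant's Convexity Theorem have semi-algebraic counterparts for arbitrary submetries.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{submetry} is a map between metric spaces under which the image of each closed ball is the closed ball of the same radius around the image of its center. The model example is the quotient map $V\to V/G$ of an orthogonal representation of a compact group. Much of what is known about such quotients rests on the following result.

\begin{theorem}[Hilbert, Lytchak--Radeschi, Mendes--Radeschi]
\label{T:classical}
Let $V$ be a Euclidean vector space, and $\sigma\colon V\to X$ a submetry whose fibers are smooth submanifolds, one of them being $\{0\}$. Then the fibers are the level sets of a polynomial map $V\to\R^N$. In particular, $X$ is homeomorphic to a semi-algebraic set on which the distance function is semi-algebraic.
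\end{theorem}

For representations this is classical invariant theory (see \cite{Sch75}). It was proved for singular Riemannian foliations in \cite{LR18}, and in the form above in \cite{MR20}.

The assumption on the fibers is a real restriction. In general they are only sets of positive reach \cite{KL22}, and they can be as complicated as an arbitrary convex cone (Example \ref{E:cone}). Nevertheless, Mendes \cite{Men24} showed that part of Kostant's Convexity Theorem \cite{Kos73} survives for arbitrary submetries: convexity and convex hulls of saturated sets are determined by the metric of $X$. This moves the problem to the base, and one is led to ask which metric spaces $X$ occur.

Kapovitch and Lytchak ask in \cite[Question 1.10]{KL22} whether every base of a submetry from a round sphere is also the base of one whose fibers are manifolds. Submetries from the $2$-sphere onto one-dimensional spaces were classified in \cite{Suk26}, and Lytchak and Wilking \cite{LW24} proved in general that the strata of the base are smooth. Our first main result is that the conclusion of Theorem \ref{T:classical} about the base needs no regularity of the fibers.

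\begin{mainthm}
\label{MT:semialgebraic}
Let $V$ be a Euclidean vector space, $\sigma\colon V\to X$ a submetry with compact fibers, and $m=\dim X$. Then there are points $q_0,\dots,q_{2m}\in X$ such that
\[\rho\colon X\to\R^{2m+1},\qquad \rho(q)=\big(d(q,q_0),\dots,d(q,q_{2m})\big)\]
is a homeomorphism onto a closed semi-algebraic set, and the distance of $X$ is a semi-algebraic function on $\rho(X)\times\rho(X)$.
\end{mainthm}

All fibers are compact as soon as one is, for instance if $\{0\}$ is a fiber. Compactness cannot be dropped (Example \ref{E:screw}).

The proof needs a substitute for invariant polynomials. Let $X_\reg\subset X$ be the open dense set of regular points (see Subsection \ref{SS:submetries}). The fiber $F_q$ over $q\in X_\reg$ is a compact $C^{1,1}$-submanifold of dimension $k=\dim V-m$. For a polynomial $\phi$ on $V$, put
\[I_\phi(q)=\int_{F_q}\phi\;d\mathcal H^k.\]

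\begin{mainthm}
\label{MT:polynomial}
Let $\sigma\colon V\to X$ be a submetry with compact fibers.
\begin{enumerate}[(a)]
\item For any polynomials $\phi,\psi$ on $V$, the product $I_\phi I_\psi$ extends to a continuous function on $X$. Its restriction to every minimizing geodesic is a polynomial of degree at most $2k+\deg\phi+\deg\psi$.
\item Finitely many of these functions separate the points of $X_\reg$.
\end{enumerate}
\end{mainthm}

In particular, the square of the volume of the regular fibers is polynomial along geodesics. For group actions this is familiar, since it is a Gram determinant of Killing fields. When $\sigma$ is the distance to a convex set, it follows from Steiner's formula.

In Kostant's Theorem, the orbits contained in the convex hull of a given orbit form a polytope in the section. For arbitrary submetries we obtain the following, where $X$ is identified with $\rho(X)$.

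\begin{maincor}
\label{MC:convex}
Let $\sigma\colon V\to X$ be a submetry such that $\{0\}$ is a fiber.
\begin{enumerate}[(a)]
\item The set $\{(q,p)\in X\times X\mid F_q\subset\conv(F_p)\}$ is semi-algebraic. Moreover, if $S\subset X$ is semi-algebraic, then the closed convex hull of $\sigma^{-1}(S)$ is the pre-image of a semi-algebraic set.
\item If $p$ is regular and $x\in F_p$, then the Voronoi cell $\{v\in V\mid d(v,F_p)=|v-x|\}$ is semi-algebraic.
\item Let $\sigma'\colon V'\to X$ be a second such submetry, and assume each fiber of $\sigma$ and of $\sigma'$ is semi-algebraic. Then, for $S\subset X$, the set $\sigma^{-1}(S)$ is semi-algebraic if and only if $(\sigma')^{-1}(S)$ is.
\end{enumerate}
\end{maincor}

Part (c) shows that the bijection between saturated convex sets found in \cite{Men24} preserves semi-algebraic sets whenever the fibers are semi-algebraic. For polar representations this was proved in \cite{BKM25}. Example \ref{E:cone} shows that the assumption on the fibers is needed. It also answers the first question in the introduction of \cite{Men24}.

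Since Euclidean spaces are the infinitesimal models of Riemannian manifolds, we also have:

\begin{maincor}
\label{MC:manifolds}
\
\begin{enumerate}[(a)]
\item The base of any submetry from a unit sphere is homeomorphic to a compact semi-algebraic set on which the cosine of the distance is semi-algebraic.
\item For any submetry $M\to Y$ from a Riemannian manifold, the conclusion of Theorem \ref{MT:semialgebraic} holds for every tangent cone $T_yY$.
\end{enumerate}
\end{maincor}

Let us compare the proofs with earlier work. Integration over the fibers is also the method of \cite{LR18, MR20}. There the mean curvature of the fibers is basic, so that averaging commutes with the Laplacian. Here the mean curvature is in general neither basic nor continuous. We use instead that the Jacobian of a normal exponential map is a polynomial, as in the tube formulas of Steiner and Weyl \cite{Wey39}. Our formula for the metric in normal coordinates is the Euclidean case of the method of \cite{LW24}, and analyticity of bases of Riemannian submersions goes back to Lempert \cite{Lem19}. These are local statements. The global identifications in $X$, and its singular set, are controlled by Theorem \ref{MT:polynomial} and by a flux argument (Proposition \ref{P:boundary}). The final count of $2m+1$ points is a standard dimension argument, used for orbit spaces in \cite{CIMP22}.

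We do not answer the question of Kapovitch and Lytchak. A positive answer would imply Corollary \ref{MC:manifolds}, by \cite[Theorem 1.5]{LW24} and Theorem \ref{T:classical}, and we prove this consequence unconditionally. A natural next step would be:

\begin{question}
Is the algebra of Definition \ref{D:algebra} finitely generated, and does it also separate the singular points of $X$?
\end{question}

\section{Preliminaries}

\subsection{Submetries}
\label{SS:submetries}
Throughout, $V\neq\{0\}$ is a Euclidean vector space, and $\sigma\colon V\to X$ is a submetry with compact fibers $F_q=\sigma^{-1}(q)$. We write $m=\dim X$ and $k=\dim V-m$. Geodesics in $X$ are minimizing and have constant speed, unless called local.

One has $d(v,F_q)=d(\sigma(v),q)$, so $\sigma$ is a proper map. The space $X$ is a proper Alexandrov space of non-negative curvature \cite[4.6]{BGP92}, and in particular its geodesics do not branch. A geodesic in $X$ lifts, from any point over its initial point, to a line segment of the same length \cite[Lemma 2.8]{KL22}.

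A point of $X$ is \emph{regular} if its tangent cone is isometric to $\R^m$. We use three further facts.
\begin{itemize}
\item The set $X_\reg$ of regular points is open, dense and convex. It is locally isometric to a Riemannian manifold with Lipschitz metric, and over it $\sigma$ is a $C^{1,1}$ Riemannian submersion \cite[Theorems 1.2 and 1.6]{KL22}.
\item The tangent cones at the interior points of a geodesic in an Alexandrov space are isometric to each other \cite{Pet98}.
\item If $M\to Y$ is a submetry from a Riemannian manifold, then every non-empty space of directions of $Y$ is the base of a submetry from a unit sphere \cite[Theorem 1.4]{KL22}.
\end{itemize}

\subsection{Semi-algebraic sets}
See \cite[Chapter 2]{BCR98} for the Tarski--Seidenberg Theorem, cylindrical decompositions and dimension. We will recognize semi-algebraic sets and functions as follows.

\begin{lemma}
\label{L:recognize}
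Let $S\subset\R^n$ be the closure of its interior.
\begin{enumerate}[(a)]
\item If a non-zero polynomial vanishes on $\partial S$, then $S$ is semi-algebraic.
\item Assume $S$ is semi-algebraic. If $u\colon S\to\R$ is continuous and $Q(z,u(z))=0$ on $S$ for some non-zero polynomial $Q$, then $u$ is semi-algebraic.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The complement of the zero set has finitely many components, all semi-algebraic. Each lies inside $S$ or is disjoint from it, and $S$ is the closure of the union of those inside.

(b) Take a cylindrical decomposition adapted to $S$ and $Q$. Over an open cell contained in $S$, the real roots of $Q(z,\cdot)$ are continuous semi-algebraic functions $t_1(z)<\dots<t_l(z)$. By connectedness, $u$ equals one of them on the whole cell. The graph of $u$ is the closure of the union of these finitely many graphs.
\end{proof}

\subsection{Normal coordinates}
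Fix a regular point $p$, and write $F=F_p$. For $x\in F$, let
\[L_x\colon T_pX\to V\]
be the horizontal lift, that is, the adjoint of $d_x\sigma$. It is a linear isometry onto the normal space of $F$ at $x$, and it is Lipschitz in $x$. Put
\[E(x,\xi)=x+L_x\xi.\]
Let $\Omega_p\subset T_pX$ be the set of initial velocities of geodesics $c\colon[0,1]\to X$ with $c(0)=p$, and write $\exp_p(c'(0))=c(1)$.

\begin{lemma}
\label{L:cell}
\
\begin{enumerate}[(a)]
\item For every $x\in F$, a vector $\xi$ lies in $\Omega_p$ if and only if
\begin{equation}
\label{E:voronoi}
2\langle L_x\xi,z-x\rangle\leq|z-x|^2\quad\text{for all }z\in F,
\end{equation}
and then $\exp_p\xi=\sigma(E(x,\xi))$. The set $\Omega_p$ is a closed convex neighborhood of $0$, and $\exp_p\colon\Omega_p\to X$ is $1$-Lipschitz, proper and onto.
\item For $\xi\in\Omega_p$, the map $E(\cdot,\xi)$ sends $F$ onto the fiber over $\exp_p\xi$. If $E(x,\xi)=E(x',\xi')$ with $\xi\in\inte\Omega_p$ and $\xi'\in\Omega_p$, then $(x,\xi)=(x',\xi')$.
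\item The map $\exp_p$ sends $\inte\Omega_p$ homeomorphically onto an open dense subset $U_p$ of $X$, contained in $X_\reg$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition \eqref{E:voronoi} says that $x$ is a point of $F$ nearest to $E(x,\xi)$. Lift a geodesic $c$ issuing from $p$, starting at any point over either of its ends. The resulting segment realizes the distance to $F$, so it is normal to $F$, and has the form $t\mapsto E(x,tc'(0))$. Conversely, a segment realizing the distance to $F$ projects to a geodesic. This proves the first statements of (a) and (b).

Condition \eqref{E:voronoi} is closed and convex in $\xi$. It holds for small $\xi$ because $F$ is a compact $C^{1,1}$-submanifold. The rest of (a) follows from the formula for $\exp_p$ and from $d(p,\exp_p\xi)=|\xi|$.

If $\xi\in\inte\Omega_p$, then $\xi/s\in\Omega_p$ for some $s<1$, so that
\begin{equation}
\label{E:strict}
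2\langle L_x\xi,z-x\rangle\leq s|z-x|^2\quad\text{for all }x,z\in F.
\end{equation}
Hence $x$ is the only point of $F$ nearest to $E(x,\xi)$, which finishes (b).

By (b), a point of $U_p=\exp_p(\inte\Omega_p)$ has only one pre-image in $\Omega_p$. As $\exp_p$ is proper and onto, $U_p=X\setminus\exp_p(\partial\Omega_p)$ is open and dense, and $\inte\Omega_p\to U_p$ is a homeomorphism. A point of $U_p\setminus\{p\}$ is interior to a geodesic issuing from $p$. The points of that geodesic near $p$ are regular, hence so are all its interior points.
\end{proof}

By Rademacher's Theorem, $x\mapsto L_x$ is differentiable at almost every $x\in F$, with bounded derivative. Call such points \emph{good}. At a good point, $E(\cdot,\xi)$ has the differential
\[T_{x,\xi}\colon T_xF\to V,\qquad T_{x,\xi}\,u=u+(D_uL)\xi,\]
which is affine in $\xi$. Identify $T_xF\oplus T_pX$ with $V$ by $(u,\zeta)\mapsto u+L_x\zeta$. Then the differential $dE_{x,\xi}$ is the endomorphism of $V$ which equals $T_{x,\xi}$ on $T_xF$ and the identity on the normal space. Define
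\[\chi_x(\xi)=\det dE_{x,\xi},\qquad J_x(\xi)=\sqrt{\det\big(T_{x,\xi}^*T_{x,\xi}\big)}.\]
Then $\chi_x$ and $J_x^2$ are polynomials in $\xi$, and $J_x^2$ has degree at most $2k$.

\begin{lemma}
\label{L:metric}
Let $g$ be the pull-back of the Riemannian metric of $X_\reg$ to $\inte\Omega_p$ under $\exp_p$. Then $g$ is positive-definite, and its coefficients are rational functions without poles on $\inte\Omega_p$. For every good $x$, one has on $\inte\Omega_p$
\begin{equation}
\label{E:factor}
\chi_x=J_x\sqrt{\det g}>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi\in\inte\Omega_p$. Adding \eqref{E:strict} to the same inequality with $x$ and $z$ exchanged gives
\[\langle E(z,\xi)-E(x,\xi),z-x\rangle\geq(1-s)|z-x|^2.\]
Thus $\langle T_{x,\xi}u,u\rangle\geq(1-s)|u|^2$ for all $u\in T_xF$. Since $dE_{x,\xi}$ is block triangular, $\chi_x(\xi)>0$.

In particular $T_{x,\xi}$ is injective, so its image is the tangent space of the fiber through $E(x,\xi)$. Since $\exp_p=\sigma\circ E(x,\cdot)$ and $\sigma$ is a Riemannian submersion there,
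\[g_\xi(\zeta,\zeta)=d\big(L_x\zeta,\ \operatorname{im}T_{x,\xi}\big)^2.\]
This is a quotient of Gram determinants with denominator $J_x(\xi)^2>0$. Equation \eqref{E:factor} expresses the volume of a parallelepiped as base times height, and it shows that $g$ is positive-definite.
\end{proof}

Isometries between analytic Riemannian manifolds are analytic. Hence the charts $\exp_p$ make $X_\reg$ an analytic Riemannian manifold.

The map $E\colon F\times\Omega_p\to V$ is locally Lipschitz and onto. It is injective on $F\times\inte\Omega_p$, and $E(F\times\partial\Omega_p)$ is a null set. So, writing $dx$ for $\mathcal H^k$ on $F$, the area formula gives
\begin{equation}
\label{E:area}
\int_Vu=\int_{\Omega_p}\int_Fu(E(x,\xi))\,\chi_x(\xi)\,dx\,d\xi
\end{equation}
for every integrable function $u$ on $V$.

\section{Polynomial functions on the base}

\begin{definition}
\label{D:algebra}
Let $\A_d$ be the space of functions $f\colon X_\reg\to\R$ such that, for \emph{every} regular point $p$, the function $f\circ\exp_p$ agrees on $\inte\Omega_p$ with a polynomial of degree at most $d$. Let $\A$ be the algebra $\bigcup_d\A_d$.
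\end{definition}

By Taylor's formula along the rays in $\inte\Omega_p$, a function lies in $\A_d$ if and only if it is smooth and restricts to a polynomial of degree at most $d$ on each local geodesic in $X_\reg$.

\begin{proposition}
\label{P:algebra}
\
\begin{enumerate}[(a)]
\item If $f,f'\in\A$, then $\langle\nabla f,\nabla f'\rangle\in\A$.
\item Every $f\in\A_d$ extends to a continuous function on $X$, which is a polynomial of degree at most $d$ along every geodesic.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Regard functions on $X_\reg$ as functions on its cotangent bundle, and let $\partial$ denote differentiation along the geodesic flow. A smooth function $f$ lies in $\A$ if and only if some power of $\partial$ annihilates it. Up to sign, $\langle\nabla f,\nabla f'\rangle$ is the Poisson bracket $\{f,\partial f'\}$. As $\partial$ is a derivation of the Poisson bracket, the Leibniz rule gives the claim.

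(b) Fix a regular point $p$. By (a), $|\nabla f|^2\circ\exp_p$ is a polynomial. Since $U_p$ is dense, $|\nabla f|$ is bounded on bounded subsets of $X_\reg$. Since $X_\reg$ is convex and dense, $f$ is Lipschitz on bounded sets and extends to $X$.

Consider a piece of a geodesic whose ends are interior points of that geodesic. It is the only geodesic between its ends, so it is a limit of geodesics between regular points. Polynomials of degree at most $d$ are closed under pointwise limits, and the claim follows.
\end{proof}

From now on we regard the elements of $\A$ as functions on $X$. By continuity, $f\circ\exp_p$ is then a polynomial on all of $\Omega_p$.

\begin{proof}[Proof of Theorem \ref{MT:polynomial}]
(a) Fix a regular point $p$, and good points $x,x'\in F=F_p$. By \eqref{E:factor}, the ratio $J_x/\chi_x$ does not depend on $x$. Hence, on $\inte\Omega_p$,
\[J_xJ_{x'}=\frac{J_x^2\,\chi_{x'}}{\chi_x}.\]
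So $J_xJ_{x'}$ is a rational function, and its square $J_x^2J_{x'}^2$ is a polynomial of degree at most $4k$. By unique factorization, $J_xJ_{x'}$ is a polynomial of degree at most $2k$. Its coefficients are bounded measurable functions of $(x,x')$, because they can be recovered linearly from its values at finitely many points.

For $\xi\in\inte\Omega_p$, the map $E(\cdot,\xi)$ is a Lipschitz bijection from $F$ onto the fiber over $\exp_p\xi$, with Jacobian $J_x(\xi)$. Therefore
\[(I_\phi I_\psi)(\exp_p\xi)=\int_F\int_F\phi(E(x,\xi))\,\psi(E(x',\xi))\,J_x(\xi)J_{x'}(\xi)\,dx\,dx'.\]
The integrand is a polynomial in $\xi$ of degree at most $d=2k+\deg\phi+\deg\psi$. As $p$ was arbitrary, $I_\phi I_\psi\in\A_d$, and Proposition \ref{P:algebra}(b) applies.

(b) Suppose all the functions $I_\phi I_1$ agree at two regular points $q,q'$. Taking $\phi=1$ gives $I_1(q)=I_1(q')>0$, and then $I_\phi(q)=I_\phi(q')$ for all $\phi$. By the Stone--Weierstrass Theorem, the volume measures of $F_q$ and $F_{q'}$ coincide, so $q=q'$.

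Now fix $p$, and consider the polynomials $f(\exp_p\xi)-f(\exp_p\xi')$ in $(\xi,\xi')$, where $f$ ranges over the functions $I_\phi I_1$. Finitely many of them generate the ideal generated by all. Since $\exp_p$ is onto, the corresponding functions $f$ separate the regular points.
\end{proof}

\section{Semi-algebraicity of the base}

We first show that the distance satisfies a polynomial equation, and then that some $\Omega_p$ is semi-algebraic.

\subsection{An equation for the distance}

\begin{proposition}
\label{P:equation}
There are a map $\Phi\colon X\to\R^m$ with components in $\A$, and non-zero polynomials $Q(y,y',t)$ and $R(y,y')$, where $y,y'\in\R^m$ and $t\in\R$, such that:
\begin{enumerate}[(a)]
\item $\Phi(X)$ has non-empty interior.
\item $Q\big(\Phi(q),\Phi(q'),d(q,q')^2\big)=0$ for all $q,q'\in X$.
\item $\partial_tQ\neq0$ at every zero of $Q$ at which $R\neq0$.
\end{enumerate}
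\end{proposition}
\begin{proof}
Fix a regular point $o$. By Theorem \ref{MT:polynomial}, finitely many elements of $\A$ define an injective polynomial map on $\inte\Omega_o$. By the constant rank theorem, this map has rank $m$ at some point. Let $\Phi$ consist of $m$ components with independent differentials there. Then (a) holds.

Use $a\in\inte\Omega_o$ as a coordinate on $U_o$. Let $c\colon[0,1]\to X$ be a geodesic which starts at $q=\exp_oa$, with initial velocity $v$ in this coordinate, and which ends at $q'$. By Lemma \ref{L:metric}, the Christoffel symbols are rational in $a$, without poles on $\inte\Omega_o$. So the geodesic equation expresses each derivative of $\Phi\circ c$ at $0$ as a fixed function, rational in $a$ and polynomial in $v$.

By Proposition \ref{P:algebra}(b), $\Phi\circ c$ is a polynomial of bounded degree on all of $[0,1]$, even if $c$ leaves $U_o$. Summing its Taylor expansion gives a rational map $\Psi$, independent of $c$, with
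\[\Phi(q)=\Psi(a,0),\qquad\Phi(q')=\Psi(a,v),\qquad d(q,q')^2=g_a(v,v).\]

The right-hand sides are $2m+1$ rational functions of the $2m$ variables $(a,v)$. Their relations form a non-zero prime ideal, which therefore contains an irreducible polynomial $Q$. Then (b) holds for $q\in U_o$ and all $q'$, and by continuity for all $q$ and $q'$.

By (a) and (b), $Q$ involves $t$. By Gauss' Lemma it is irreducible over the field $\R(y,y')$, hence coprime to $\partial_tQ$ over that field. Clearing denominators in a B\'ezout identity gives a non-zero polynomial $R(y,y')$ in the ideal generated by $Q$ and $\partial_tQ$. This proves (c).
\end{proof}

\subsection{The boundary of a Voronoi cell}
The polynomial $R(y,\cdot)$ is non-zero for $y$ outside a proper algebraic subset of $\R^m$. By Proposition \ref{P:equation}(a) and the density of $X_\reg$, we may fix a regular point $p$ with $R(\Phi(p),\cdot)\not\equiv0$. Write $F=F_p$ and $\Omega=\Omega_p$, and let $P$ be the polynomial map that agrees with $\Phi\circ\exp_p$ on $\Omega$. For $\zeta,\xi\in\Omega$ put
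\[\delta(\zeta,\xi)=d(\exp_p\zeta,\exp_p\xi)^2.\]
Then $\delta$ is continuous, and
\begin{equation}
\label{E:delta}
Q\big(P(\zeta),P(\xi),\delta(\zeta,\xi)\big)=0\quad\text{on }\Omega\times\Omega.
\end{equation}
Since $P(\Omega)=\Phi(X)$ has non-empty interior, the polynomials $Q(P(\zeta),P(\xi),t)$ and
\[\Delta(\xi)=R(P(0),P(\xi))\]
are non-zero.

The next lemma shows that $\exp_p$ can identify points of $\partial\Omega$ only along $\{\Delta=0\}$.

\begin{lemma}
\label{L:chart}
Let $\xi_0\in\Omega$ with $\Delta(\xi_0)\neq0$. Then there is an open ball $B\subset T_pX$ around $\xi_0$ with the following property. For every $\eta\in C^\infty_c(B)$, there is a compactly supported Lipschitz function $\bar\eta$ on $X$ with $\bar\eta\circ\exp_p=\eta$ on $\Omega$.
\end{lemma}
\begin{proof}
By Proposition \ref{P:equation}(c), the Implicit Function Theorem applies to \eqref{E:delta} at $(\zeta,\xi)=(0,\xi_0)$. Since $\delta$ is continuous, there are balls $B'\subset\Omega$ around $0$ and $B$ around $\xi_0$, and an analytic function $\Theta$ on $B'\times B$, with $\delta=\Theta$ on $B'\times(B\cap\Omega)$.

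Let $\xi\in B\cap\Omega$, and let $\xi'\in\Omega$ be any vector with $\exp_p\xi'=\exp_p\xi$. As $\exp_p$ is $1$-Lipschitz,
\[\Theta(\zeta,\xi)=\delta(\zeta,\xi')\leq|\zeta-\xi'|^2\quad\text{for }\zeta\in B',\]
with equality at $\zeta=0$. Thus $\nabla_\zeta\Theta(0,\xi)=-2\xi'$. This determines $\xi'$, so $\xi'=\xi$, and
\begin{equation}
\label{E:gradient}
\nabla_\zeta\Theta(0,\xi)=-2\xi\quad\text{for }\xi\in B\cap\Omega.
\end{equation}

Let $e_1,\dots,e_m$ be an orthonormal basis of $T_pX$. For small $\epsilon>0$, define $G\colon B\to\R^m$ by
\[G_i(\xi)=\Theta(\epsilon e_i,\xi)-\Theta(0,\xi).\]
The point $\xi_0$ is a limit of interior points of $\Omega$, so \eqref{E:gradient} gives $dG(\xi_0)=-2\epsilon\,\mathrm{Id}+O(\epsilon^2)$. Fix $\epsilon$ so that this is invertible, and shrink $B$ so that $G$ is bi-Lipschitz on it. On $B\cap\Omega$, each $G_i$ is a difference of squared distances from $\exp_p\xi$ to two fixed points. Hence there is a constant $C$ with
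\[|\xi-\xi'|\leq C\,d(\exp_p\xi,\exp_p\xi')\quad\text{for }\xi,\xi'\in B\cap\Omega.\]

No point of $B\cap\Omega$ has the same image as another point of $\Omega$, so $\bar\eta$ is well defined. For the same reason, $O=\exp_p(B\cap\Omega)$ is the complement of the closed set $\exp_p(\Omega\setminus B)$, so it is open. The function $\bar\eta$ is Lipschitz on $O$, and vanishes outside a compact subset of $O$.
\end{proof}

It remains to find an equation for the rest of $\partial\Omega$. The idea is that $V$ has no boundary, so a vector field on $V$ can have no net flux through the boundary of $X$.

\begin{proposition}
\label{P:boundary}
The set $\Omega$ is semi-algebraic.
\end{proposition}
\begin{proof}
For a polynomial vector field $Z$ on $V$, define
\begin{align*}
\bar Z(\xi)&=\int_FL_x^*\,\adj(dE_{x,\xi})\,Z(E(x,\xi))\,dx,\\
b_Z(\xi)&=\int_F(\dive Z)(E(x,\xi))\,\chi_x(\xi)\,dx,
\end{align*}
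where $\adj$ denotes the adjugate. Then $\bar Z$ is a polynomial vector field on $T_pX$, and $b_Z$ is a polynomial.

One has $\bar Z(0)=\int_FL_x^*Z(x)\,dx$. Choose $Z_1,\dots,Z_m$ with $Z_i$ uniformly close to $x\mapsto L_xe_i$ on $F$. Then $\bar Z_i(0)$ is close to $\mathcal H^k(F)\,e_i$, so the polynomial
\[D=\det(\bar Z_1,\dots,\bar Z_m)\]
is non-zero. By Lemma \ref{L:recognize}(a), it suffices to show that $\Delta D$ vanishes on $\partial\Omega$.

Let $\xi_0\in\partial\Omega$ with $\Delta(\xi_0)\neq0$, and take $B$, $\eta$ and $\bar\eta$ as in Lemma \ref{L:chart}. The function $u=\bar\eta\circ\sigma$ is Lipschitz and compactly supported on $V$. Thus, for every polynomial vector field $Z$,
\begin{equation}
\label{E:flux}
\int_V\big(du(Z)+u\dive Z\big)=0.
\end{equation}
We have $u(E(x,\xi))=\eta(\xi)$ on $F\times\Omega$. By \eqref{E:area} and \eqref{E:factor}, $u$ is differentiable at $E(x,\xi)$ for almost every $(x,\xi)$. There the chain rule gives $du\circ dE_{x,\xi}=d\eta\circ L_x^*$, and hence
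\[\chi_x(\xi)\,du=d\eta\circ L_x^*\circ\adj(dE_{x,\xi}).\]
So \eqref{E:area} turns \eqref{E:flux} into
\[\int_\Omega\big(d\eta(\bar Z)+\eta\,b_Z\big)\,d\xi=0\quad\text{for all }\eta\in C_c^\infty(B).\]

Taking $\eta$ supported in $\inte\Omega$ shows that the polynomials $b_Z$ and $\dive\bar Z$ are equal. For general $\eta$, the Gauss--Green formula on the convex set $\Omega$, with outer unit normal $n$, then yields
\[\int_{\partial\Omega}\eta\,\langle\bar Z,n\rangle\,d\mathcal H^{m-1}=0.\]
Thus $\bar Z_1,\dots,\bar Z_m$ are all orthogonal to $n$ at almost every point of $B\cap\partial\Omega$, and $D$ vanishes at these points. They are dense in $B\cap\partial\Omega$, so $D(\xi_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:semialgebraic}]
By Proposition \ref{P:boundary}, equation \eqref{E:delta} and Lemma \ref{L:recognize}(b), the function $\delta$ is semi-algebraic on $\Omega\times\Omega$.

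We claim that, for $q\neq q'$, the set of points equidistant from $q$ and $q'$ has empty interior in $X$. Otherwise, take $z$ in its interior, and a point $z'\neq z$ of this set on a geodesic from $z$ to $q$. Then $d(z,z')+d(z',q')=d(z,q')$. So there are geodesics of equal length from $z$ to $q$ and to $q'$ with a common initial segment. This contradicts the fact that geodesics do not branch.

By Lemma \ref{L:cell}(c), it follows that whenever $\delta(\xi,\xi')>0$, the semi-algebraic set
\[S_{\xi,\xi'}=\{\zeta\in\Omega\mid\delta(\zeta,\xi)=\delta(\zeta,\xi')\}\]
has empty interior, hence dimension at most $m-1$. Consider the set of all $(\xi,\xi',\zeta_0,\dots,\zeta_{2m})$ with $\delta(\xi,\xi')>0$ and $\zeta_i\in S_{\xi,\xi'}$ for all $i$. Its dimension is at most
\[2m+(2m+1)(m-1)<(2m+1)m=\dim\Omega^{2m+1}.\]
So some $(\zeta_0,\dots,\zeta_{2m})\in\Omega^{2m+1}$ is not in its projection. For $q_i=\exp_p\zeta_i$, the map $\rho$ is injective. It is also continuous and proper, hence a homeomorphism onto a closed set.

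Finally, $\rho\circ\exp_p$ has the semi-algebraic components $\sqrt{\delta(\cdot,\zeta_i)}$. The set $\rho(X)$ and the graph of the distance function are therefore images of $\Omega$ and of $\Omega\times\Omega$ under semi-algebraic maps.
\end{proof}

\subsection{Convex hulls and tangent cones}
We identify $X$ with $\rho(X)$. By the Tarski--Seidenberg Theorem, any set or function given by a first-order formula in the distance of $X$ is semi-algebraic.

\begin{proof}[Proof of Corollary \ref{MC:convex}]
(a) Let $o=\sigma(0)$, and define the semi-algebraic function
\[h(q,z)=\tfrac12\big(d(o,q)^2+d(o,z)^2-d(q,z)^2\big).\]
Each fiber $F_q$ lies in the sphere of radius $d(o,q)$. Since $d(v,F_q)=d(\sigma(v),q)$, we get
\[\max_{w\in F_q}\langle w,v\rangle=h(q,\sigma(v))\quad\text{for all }v\in V.\]
Thus support functions of fibers are basic, as in \cite{Men24}. Comparing support functions, the closed convex hull of $\sigma^{-1}(S)$ is the pre-image of
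\[\Big\{q\in X\ \Big|\ h(q,z)\leq\sup_{s\in S}h(s,z)\text{ for all }z\in X\Big\}.\]
This is a first-order condition. For $S=\{p\}$, it is first-order in the pair $(q,p)$.

(b) The Voronoi cell is $x+L_x\Omega_p$, so we must show that $\Omega_p$ is semi-algebraic for \emph{every} regular $p$. The set $U_p$ is semi-algebraic: it consists of $p$ and the points $q$ with $d(p,q)+d(q,z)=d(p,z)$ for some $z\neq q$. Let $e_1,\dots,e_m$ be an orthonormal basis of $T_pX$. For small $\epsilon$, the curve $c_i(t)=\exp_p(te_i)$, $0\leq t\leq\epsilon$, is the only geodesic between its ends, so it is semi-algebraic.

A point $q=\exp_p\xi\in U_p$ is joined to $p$ by only one geodesic. So the first variation formula \cite[Section 4.5]{BBI01} gives
\[\langle\xi,e_i\rangle=\lim_{t\to0^+}\frac{d(p,q)^2-d(c_i(t),q)^2}{2t}.\]
Hence $\inte\Omega_p$ is the image of $U_p$ under a semi-algebraic map, and $\Omega_p$ is its closure.

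(c) The components of $\rho\circ\sigma$ are distances to fibers, so $\rho\circ\sigma\colon V\to\rho(X)$ is a semi-algebraic surjection. Thus $\sigma^{-1}(S)$ is semi-algebraic if and only if $\rho(S)$ is. The same holds for $\sigma'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MC:manifolds}]
The cone over a submetry from a unit sphere onto $Y$ is a submetry from a Euclidean space onto the cone $X$ over $Y$, with $\{0\}$ as a fiber. The space $Y$ is the set of points at distance $1$ from the apex, and on it $\cos d_Y=1-\frac12d_X^2$. So (a) follows from Theorem \ref{MT:semialgebraic}. For (b), the last fact in Subsection \ref{SS:submetries} shows that each non-trivial tangent cone is such a cone $X$.
\end{proof}

\section{Examples}

The first example shows that Theorem \ref{MT:semialgebraic} is a statement about the base only.

\begin{example}
\label{E:cone}
Let $C\subset\R^n$, $n\geq2$, be a closed convex cone with non-empty interior that contains no line, and let $C^\circ$ be its polar cone. In $V=\R^n\times\R\times\R$, the cones
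\[K=C\times\R\times\{0\},\qquad K^\circ=C^\circ\times\{0\}\times\R\]
are polar to each other. So every $v\in V$ is uniquely an orthogonal sum $v=v_1+v_2$ with $v_1\in K$ and $v_2\in K^\circ$. Define
\[\sigma\colon V\to[0,\infty)^2,\qquad\sigma(v)=(|v_1|,|v_2|).\]
One has $\langle v,w\rangle\leq\langle\sigma(v),\sigma(w)\rangle$, so $\sigma$ is $1$-Lipschitz. Given $v$ and $(s,t)$, the point $sv_1/|v_1|+tv_2/|v_2|$ lies over $(s,t)$, at distance $|\sigma(v)-(s,t)|$ from $v$. Here, if $v_1$ or $v_2$ vanishes, one uses a unit vector in the corresponding factor $\R$ instead. Thus $\sigma$ is a submetry.

The fiber over $(1,0)$ is the set of unit vectors in $K$. It is not a manifold without boundary, and it is semi-algebraic only if $C$ is.

The plane $\Sigma=\{0\}\times\R\times\R$ is a fat section in the sense of \cite{Men24}, that is, $\sigma|_\Sigma$ is a submetry onto the same base. The saturated convex set $K$ meets $\Sigma$ in a line. So the assumption on the fibers in Corollary \ref{MC:convex}(c) cannot be dropped.

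Choose orthogonal unit vectors $c\in C$ and $c'\in C^\circ$. If $|\alpha|\leq s$ and $|\beta|\leq t$, then
\[\big(\sqrt{s^2-\alpha^2}\,c+\sqrt{t^2-\beta^2}\,c',\ \alpha,\ \beta\big)\]
lies over $(s,t)$. So the orthogonal projection to $\Sigma$ of the fiber $F$ over $(s,t)$ is the full rectangle $[-s,s]\times[-t,t]=\conv(F\cap\Sigma)$. Thus Kostant's equality holds for every fiber of a submetry that is not isoparametric. This answers the first question of \cite{Men24} affirmatively.
\end{example}

The next two examples concern the form of Theorem \ref{MT:polynomial}.

\begin{example}
For the Hopf action of the circle on $\mathbb C^2$, the orbit through $v$ has length $2\pi|v|$. This is not polynomial along geodesics, so one needs a product of two integrals.
\end{example}

\begin{example}
Let $\sigma\colon\R^2\to[0,\infty)$ be the distance to a segment of length $\ell>0$. Then $I_1(t)=2\pi t+2\ell$. The function $I_1^2$ is polynomial on the base, but $I_1^2\circ\sigma$ is not a polynomial on $\R^2$.
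\end{example}

Finally, Theorem \ref{MT:semialgebraic} fails for non-compact fibers.

\begin{example}
\label{E:screw}
Let $X$ be the quotient of $\R^3$ by the group generated by a screw motion with translation length $1$ and angle $2\pi\alpha$, where $\alpha$ is irrational. At distance $r$ from the axis, the injectivity radius $i(r)$ of $X$ satisfies
\[4\,i(r)^2=\min_{j\geq1}\big(j^2+4r^2\sin^2(\pi j\alpha)\big).\]
As a function of $r^2$ this is piecewise linear, with positive slopes tending to $0$. It has infinitely many pieces, so it is not semi-algebraic. On the other hand, the injectivity radius is given by a first-order formula in the distance, through uniqueness of midpoints. So is $r$, being the distance to the set where the injectivity radius is minimal. Hence $X$ is not isometric to any semi-algebraic set with a semi-algebraic distance function.
\end{example}

\end{document}
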